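\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Supp}{\operatorname{Supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The Noether inequality via sectional genus]{The Noether inequality for threefolds via adjunction and sectional genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Noether inequality
\[K_X^3\geq \frac43p_g(X)-\frac{10}{3}\]
for every minimal $3$-fold $X$ of general type, together with the necessary conditions for equality found by Chen, Hu and Jiang. The hard case is a canonical pencil of surfaces of volume $1$. We settle it by adjunction on one fixed component of the canonical system. The argument is uniform in $p_g(X)$ and uses no structure theory of surfaces of volume $1$.
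\end{abstract}

\maketitle

\section{Introduction}

The geography of varieties of general type asks which values their birational invariants can take. One of its oldest questions is how small the canonical volume can be when the geometric genus is given. For minimal surfaces the answer is Noether's inequality $K^2\geq 2p_g-4$. In dimension $3$ the answer is now known, but its proof is spread over several papers. Here we derive it directly from the general theorems of birational geometry.

\subsection{The Noether inequality for $3$-folds}\

Kobayashi \cite{Kob} found infinitely many $3$-folds with $K^3=\frac43p_g-\frac{10}3$. The corresponding inequality was proved for Gorenstein minimal $3$-folds in the series \cite{Chen04,CCZ,CC}. Without the Gorenstein condition, it is due to M.~Chen \cite{Chen07} for $p_g\leq4$, to J.~A.~Chen, M.~Chen and Jiang \cite{CCJ,Add} for $p_g\geq 11$, and to M.~Chen, Hu and Jiang \cite{CHJ} in the remaining range. The $3$-folds attaining equality are studied in \cite{HZ,CHPZ}. We reprove the final statement in full.

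\begin{thm}[{\cite[Theorem~1.1]{CHJ}}]\label{thm: main}
Every minimal $3$-fold $X$ of general type satisfies
\[K_X^3\geq \frac43p_g(X)-\frac{10}{3}.\]
If equality holds and $p_g(X)\geq5$, then the canonical image of $X$ is a surface and $p_g(X)\equiv1\bmod 3$.
\end{thm}

The difficulty lies in the case where $|K_X|$ is composed with a pencil of surfaces of volume $1$. It is covered by the following result, in which the geometric genus of the fibers plays no role.

\begin{thm}\label{thm: volume one}
Let $Y$ be a $\bQ$-factorial terminal projective $3$-fold of general type, and let $f\colon Y\to\Gamma$ be a fibration onto a curve such that $K_Y$ is $f$-nef. Assume that a general fiber $F$ has $K_F^2=1$, and that $K_Y\equiv dF+Z$ for a positive integer $d$ and an effective integral divisor $Z$. Then
\[\Vol(Y)>\frac43d-2.\]
If $K_Y$ is nef, then $\Vol(Y)\geq\frac43d-\frac23$.
\end{thm}

\subsection{Key ideas, earlier methods and the outline}\

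For a canonical pencil of surfaces of volume $1$, the existing proof distinguishes fibers with $p_g=1$, treated in \cite{CCJ}, from fibers with $p_g=2$. For the latter, \cite[\S4]{CHJ} restricts a two-parameter family of twisted pluricanonical systems to a fiber. That argument draws on four further results:
\begin{itemize}
\item a theorem on adjoint systems of these surfaces, with threshold $\frac3{10}$ \cite[Theorem~3.2]{CCZ};
\item a bound for the degree of their canonical curves \cite[\S3.7]{Chen07};
\item a comparison of canonical divisors on a special model \cite[\S3]{CHJ};
\item the freeness of the pencil on some minimal model when $p_g(X)\geq11$ \cite{Add}, which refines an argument of \cite{CCJ} based on Koll\'ar's bound for a global log canonical threshold.
\end{itemize}

We need none of these. In Theorem~\ref{thm: volume one}, the divisor $N=K_Y+F$ is nef. Since $K_F^2=1$, some component $S$ of $Z$ has coefficient $1$ and has degree $1$ on the fibers. Let $T$ be the minimal resolution of the normalization of $S$, and let $H$ be the pullback of $N$ to $T$. Adjunction gives
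\[3H^2\geq d+2+(K_T+H)\cdot H.\]
The sectional genus of $H$ is nonnegative, that is, $(K_T+H)\cdot H\geq-2$. Hence
\[\Vol(Y)\geq K_Y^3=N^3-3\geq (d+1)+H^2-3\geq\frac43d-2.\]
For $d=p_g-1$ this is the Noether inequality. This computation on $T$ is the new step.

The rest adapts known ideas, and we include the proofs. The bound for a generically finite canonical map is Kobayashi's \cite{Kob}. When the canonical image is a surface, we follow \cite[Proposition~2.9, Theorem~4.2]{CCJ} and the rounding argument of \cite[Proposition~4.2]{CHJ}, with adjunction in place of an extension theorem. A horizontal fixed component is already singled out in the proof of \cite[Theorem~4.7]{CCJ}, where the pencil is free and the estimate comes from weak positivity. A model on which $K+F$ is relatively nef is used in \cite[\S3]{CHJ}. The nefness of $K_Y+F$ can also be deduced from Kawamata's extension theorem \cite{Kaw}, and our induction is an elementary form of the one behind such theorems \cite{Siu}.

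In \S\ref{sec: pre} we list the general results that we quote and prove three lemmas on surfaces. In \S\ref{sec: model} we study a relatively minimal model of a pencil. Both theorems are proved in \S\ref{sec: noether}.

\section{Preliminaries}\label{sec: pre}

Varieties are complex and projective, and the terminology is that of \cite{KM}. A variety is \emph{minimal} if it is $\bQ$-factorial and terminal with nef canonical divisor. A \emph{fibration} is a surjective morphism of normal varieties with connected fibers.

The volume $\vol(D)$ of a $\bQ$-Cartier $\bQ$-divisor is a continuous function of its numerical class. It does not decrease when an effective divisor is added, and it equals the top self-intersection number when $D$ is nef \cite[\S2.2.C]{Laz}. For terminal $V$ we put $\Vol(V)=\vol(K_V)$. This is a birational invariant.

\subsection{Standard results}\

Besides the theorems of Bertini and Clifford and the Hodge index theorem, we use the following.

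\begin{enumerate}[label=(\Alph*)]
\item \emph{Minimal models.} A smooth $3$-fold of general type has a minimal model. If it is fibered over a curve $\Gamma$, it is also birational over $\Gamma$ to a $\bQ$-factorial terminal $3$-fold $Y$ with $K_Y$ nef over $\Gamma$ \cite{KM,BCHM}. For any such $Y$, the divisor $K_Y$ is semiample over $\Gamma$ \cite[Theorem~3.24]{KM}. Terminal $3$-folds have isolated singularities \cite[Corollary~5.18]{KM}.

\item \emph{Kawamata--Viehweg vanishing.} If $Y$ is terminal and $D$ is a nef and big $\bQ$-Cartier integral divisor, then $H^1(Y,K_Y+D)=0$ \cite[Theorem~1-2-5, Remark~1-2-6]{KMM}.

\item \emph{Negativity lemma.} Let $h$ be a birational morphism of normal varieties and $E$ a $\bQ$-Cartier $\bQ$-divisor on its source. If $-E$ is $h$-nef and $h_*E\geq0$, then $E\geq0$ \cite[Lemma~3.39]{KM}. In particular, if $E$ is $h$-exceptional and numerically trivial, then $E=0$.

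\item \emph{Cone theorem for surfaces.} Let $T\not\simeq\bP^2$ be a smooth surface and $A$ a nef divisor. If $K_T+A$ is not nef, then it is negative on a $(-1)$-curve or on a fiber of a $\bP^1$-bundle structure of $T$ \cite[Theorems~1.24 and~1.28]{KM}.

\item \emph{Pluricanonical systems.} On a minimal surface $F$ of general type, $|mK_F|$ is base point free for all $m\geq5$ \cite{Bom}.
\end{enumerate}

\subsection{Adjunction}\

The following form of adjunction is standard. It places no condition on the singularities of $S$.

\begin{lem}\label{lem: adj}
Let $V$ be a $\bQ$-factorial terminal $3$-fold, $D$ an effective integral divisor on $V$, and $S$ a component of $D$ with coefficient $1$. Let $T$ be the minimal resolution of the normalization of $S$, with induced morphism $\nu\colon T\to V$. Then
\[\nu^*(K_V+D)\equiv K_T+\Delta\]
for an effective $\bQ$-divisor $\Delta$.
\end{lem}

\begin{proof}
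Let $n\colon S'\to S$ be the normalization and $\rho\colon T\to S'$ the minimal resolution. Outside finite sets, $V$ and $S'$ are smooth. There $\omega_S=\OO_V(K_V+S)|_S$, the sheaf $n^*\omega_S$ is $\omega_{S'}$ twisted by the effective conductor divisor, and $D-S$ pulls back to an effective divisor on $S'$. Linear equivalence on a normal surface is unaffected by removing a finite set, so
\[n^*\big((K_V+D)|_S\big)\sim_\bQ K_{S'}+\Delta'\quad\text{with }\Delta'\geq0.\]
Write $\rho^*(K_{S'}+\Delta')=K_T+\Delta$ with $\rho_*\Delta=\Delta'$. As $K_T$ is $\rho$-nef, so is $-\Delta$. Thus $\Delta\geq0$ by (C).
\end{proof}

\subsection{Two inequalities for fibered surfaces}\

The first inequality extends the classical nonnegativity of the sectional genus to $\bQ$-divisors of degree $1$ on the fibers.

\begin{lem}\label{lem: genus}
Let $T$ be a smooth surface with a fibration onto a curve $\Gamma$, and let $C$ be a general fiber. If $H$ is a nef $\bQ$-divisor with $H\cdot C=1$, then
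\[(K_T+H)\cdot H\geq-2.\]
\end{lem}

\begin{proof}
We use induction on the Picard number. If $K_T+2C$ is nef, then $K_T\cdot H\geq-2$ and we are done. Otherwise, take a curve $R$ as in (D) with $(K_T+2C)\cdot R<0$. Since $K_T\cdot R\geq-2$, we have $C\cdot R=0$. So $R$ lies in a fiber of $T\to\Gamma$.

Suppose that $R$ is a fiber of a $\bP^1$-bundle. Then this bundle is $T\to\Gamma$. Choose a section $P$. We have $H\equiv P+cC$ for some $c\in\bQ$, and $(K_T+2P)\cdot C=0$. Therefore
\[(K_T+H)\cdot H=(K_T+P)\cdot P=2g(\Gamma)-2\geq-2.\]

Suppose that $R$ is a $(-1)$-curve, and let $\rho\colon T\to T'$ contract it. Then $H'=\rho_*H$ is nef and has degree $1$ on the fibers of $T'\to\Gamma$. Put $c=H\cdot R$. Since $H$ is nef and $R$ lies in a fiber, $0\leq c\leq1$. From $H=\rho^*H'-cR$ and $K_T=\rho^*K_{T'}+R$ we get
\[(K_T+H)\cdot H=(K_{T'}+H')\cdot H'+c(1-c)\geq-2.\qedhere\]
\end{proof}

The second inequality is a variant of \cite[Proposition~2.9]{CCJ}, with no assumption on the genus of the fibers.

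\begin{lem}\label{lem: surface}
Let $S$ be a smooth surface of general type and $C$ a general fiber of a fibration of $S$ onto a curve. If $K_S\equiv nC+G$ for an integer $n\geq2$ and an effective integral divisor $G$, then $\Vol(S)\geq\frac83(n-1)$.
\end{lem}

\begin{proof}
Push forward to the minimal model of $S$, and denote the resulting relation by $K\equiv nC+G$. Here $C$ is a nef curve, so $K\cdot C>0$ by the Hodge index theorem. If $K\cdot C\geq3$, then $K^2\geq3n$, which is enough.

Otherwise $2\geq K\cdot C\geq2C^2$. As $K\cdot C+C^2$ is even, this forces $C^2=0$ and $G\cdot C=K\cdot C=2$. Let $P_i$ be the components of $G$ with $e_i:=P_i\cdot C>0$, and let $b_i$ be their coefficients. Then $\sum b_ie_i=2$, so $b_i\in\{1,2\}$. By the genus formula,
\[K\cdot P_i\geq ne_i+b_iP_i^2\geq ne_i-b_i(2+K\cdot P_i).\]
Hence $K\cdot P_i\geq\frac{n-2b_i}{b_i+1}e_i\geq\frac{n-4}{3}e_i$, and
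\[K^2\geq 2n+\sum b_i(K\cdot P_i)\geq2n+\frac{2(n-4)}3=\frac83(n-1).\qedhere\]
\end{proof}

\section{A relatively minimal model of a pencil}\label{sec: model}

\begin{setting}\label{set: model}
Let $Y$ be a $\bQ$-factorial terminal $3$-fold of general type, and let $f\colon Y\to\Gamma$ be a fibration onto a curve such that $K_Y$ is $f$-nef. A general fiber $F$ lies in the smooth locus of $Y$ and is a smooth minimal surface of general type. For every $t\in\bQ$,
\begin{equation}\label{eq: cube}
(K_Y+tF)^3=K_Y^3+3tK_F^2.
\end{equation}
\end{setting}

The divisor $K_Y$ need not be nef. The two lemmas below let us estimate the volume on $Y$ nevertheless.

\begin{lem}\label{lem: nef}
In Setting~\ref{set: model}, the divisor $K_Y+F$ is nef.
\end{lem}

\begin{proof}
Since $K_Y$ is semiample over $\Gamma$, there are integers $m\geq4$ and $k\geq0$ such that $D=mK_Y+kF$ is nef. We claim that for any such $m$ and $k$, the divisor
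\[D'=K_Y+D+F=(m+1)K_Y+(k+1)F\]
is nef too.

As $D$ is also big, (B) shows that the restriction map
\[H^0(Y,D')\to H^0(F,(m+1)K_F)\]
is surjective. By (E), $|D'|$ has no base point on $F$. A curve dominating $\Gamma$ meets $F$, so some member of $|D'|$ does not contain it. Thus $D'$ is nonnegative on such curves. It is nonnegative on the other curves because $K_Y$ is $f$-nef. This proves the claim.

By induction, $D+j(K_Y+F)$ is nef for all $j\geq0$. Divide by $j$ and let $j\to\infty$.
\end{proof}

In the next proof, Step~1 follows \cite[Lemma~3.2]{CCJ}. Step~2 is the usual count behind Siu's bigness criterion \cite[Theorem~2.2.15]{Laz}, with a small gain that makes the inequality strict.

\begin{lem}\label{lem: volume}
In Setting~\ref{set: model}, if $K_Y$ is not nef, then $\Vol(Y)>K_Y^3$.
\end{lem}

\begin{proof}
Let $X$ be a minimal model of $Y$, and let $\pi\colon W\to X$ and $\zeta\colon W\to Y$ be a common resolution. Put $L=\pi^*K_X$ and write $K_W=L+E_\pi$. Let $F'=\zeta^*F$ be a general fiber of $W\to\Gamma$.

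\medskip
\noindent\textbf{Step 1.} We show that $(L|_{F'})^2<K_F^2$.

Put $E=\zeta^*K_Y-L$. Then $-E$ is $\zeta$-nef and $\zeta_*E=\zeta_*E_\pi\geq0$, so $E\geq0$ by (C). By assumption, $\zeta^*K_Y$ is negative on some curve. This curve dominates $\Gamma$ because $K_Y$ is $f$-nef, and it lies in $\Supp E$ because $L$ is nef. So the effective $\bQ$-divisor $E|_{F'}$ is nonzero.

Both $A=(\zeta^*K_Y)|_{F'}$ and $L|_{F'}$ are nef, and $A^2=K_F^2>0$. Thus
\[K_F^2-(L|_{F'})^2=A\cdot E|_{F'}+L|_{F'}\cdot E|_{F'}\geq0.\]
If this number were zero, both summands would vanish, and so would their difference $(E|_{F'})^2$. The Hodge index theorem would then give $E|_{F'}\equiv0$, a contradiction.

\medskip
\noindent\textbf{Step 2.} We count sections.

By Step~1 and the continuity of the volume, there is a rational $\delta\in(0,1)$ with
\[w:=\vol\big((L+\delta E_\pi)|_{F'}\big)<K_F^2.\]
Write $\pi^*\pi_*F'=F'+G$, where $G$ is effective and $\pi$-exceptional. Since $X$ is terminal, every $\pi$-exceptional prime divisor appears in $E_\pi$. So $\varepsilon G\leq\delta E_\pi$ for some rational $\varepsilon\in(0,1)$.

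Let $m$ be large and divisible. For $1\leq j\leq m$, let $r_j$ be the rank of the restriction map
\[H^0(W,mK_W+jF')\to H^0(F',mK_{F'}).\]
Its kernel is $H^0(W,mK_W+(j-1)F')$. As $Y$ is terminal, Lemma~\ref{lem: nef} and \eqref{eq: cube} give
\begin{align*}
\sum_{j=1}^mr_j&=h^0(Y,m(K_Y+F))-h^0(Y,mK_Y)\\
&=\big(K_Y^3+3K_F^2-\Vol(Y)\big)\frac{m^3}{6}+o(m^3).
\end{align*}
For every $j$ we have $r_j\leq h^0(F',mK_{F'})=\frac12K_F^2m^2+o(m^2)$.

Now let $j\leq\varepsilon m$ and $D\in|mK_W+jF'|$. The $\bQ$-divisors $D-\pi^*\pi_*D$ and $mE_\pi-jG$ are $\pi$-exceptional and numerically equivalent, so they are equal by (C). Hence $D\geq m(1-\delta)E_\pi$. Since $F'\not\subseteq\Supp E_\pi$, it follows that
\[r_j\leq h^0\big(F',m(L+\delta E_\pi)|_{F'}\big)\leq\tfrac12wm^2+o(m^2).\]

Summing these bounds and letting $m\to\infty$, we obtain
\[K_Y^3+3K_F^2-\Vol(Y)\leq3\varepsilon w+3(1-\varepsilon)K_F^2<3K_F^2.\qedhere\]
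\end{proof}

\section{The Noether inequality for $3$-folds}\label{sec: noether}

\begin{setting}\label{set: canonical}
Let $X$ be a minimal $3$-fold of general type with $p_g=p_g(X)\geq2$. Choose a resolution $\pi\colon W\to X$ such that
\[|K_W|=|M|+Z_W,\]
where $|M|$ is base point free and $Z_W$ is the fixed part. The canonical image $\Sigma\subseteq\bP^{p_g-1}$ is the image of the morphism defined by $|M|$. It is nondegenerate, so $\deg\Sigma\geq p_g-\dim\Sigma$.
\end{setting}

We begin with the cases in which $|K_X|$ is not composed with a pencil.

\begin{prop}\label{prop: not pencil}
In Setting~\ref{set: canonical}, the following hold.
\begin{enumerate}
\item If $\dim\Sigma=3$, then $K_X^3\geq2p_g-6$.
\item If $\dim\Sigma=2$, then $K_X^3\geq\frac14\left\lceil\frac83(2p_g-5)\right\rceil$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Two general members of $|M|$ meet in a smooth irreducible curve $C$. Restricting twice gives $h^0(C,M|_C)\geq p_g-2$. The divisor $M|_C$ is special because $K_C\sim(3M+Z_W)|_C$. By Clifford's theorem,
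\[K_X^3=\vol(K_W)\geq M^3=\deg(M|_C)\geq2(p_g-3).\]

(2) A general $S\in|M|$ is a smooth irreducible surface. It is of general type, since the big divisor $K_W$ has big restriction to $S$. It maps onto a hyperplane section of $\Sigma$. If $C$ is a general fiber of the Stein factorization of this map, then $M|_S\equiv aC$ for an integer $a\geq\deg\Sigma\geq p_g-2\geq1$. Thus
\[K_S=(K_W+S)|_S\equiv2aC+Z_W|_S.\]
As $\Vol(S)$ is an integer, Lemma~\ref{lem: surface} gives $\Vol(S)\geq\left\lceil\frac83(2p_g-5)\right\rceil$.

Apply Lemma~\ref{lem: adj} to $\pi_*(S+Z_W)\in|K_X|$ and its component $\pi_*S$. We obtain a smooth surface $T$, birational to $S$, on which $2\nu^*K_X\equiv K_T+\Delta$ with $\Delta\geq0$. Since $K_X$ is nef,
\[4K_X^3\geq4K_X^2\cdot\pi_*S=(2\nu^*K_X)^2=\vol(K_T+\Delta)\geq\Vol(S).\qedhere\]
\end{proof}

We turn to the main case.

\begin{proof}[Proof of Theorem~\ref{thm: volume one}]
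Put $t=0$ if $K_Y$ is nef, and $t=1$ otherwise. By Lemma~\ref{lem: nef}, the divisor
\[N=K_Y+tF\equiv(d+t)F+Z\]
is nef.

\medskip
\noindent\textbf{Step 1.} We choose a component of $Z$.

Write $Z=\sum z_iZ_i$ with distinct prime divisors $Z_i$. Since $K_F\equiv Z|_F$,
\[1=K_F^2=\sum z_i(K_F\cdot Z_i|_F).\]
Each $K_F\cdot Z_i|_F$ is a nonnegative integer, because $K_F$ is nef and $Y$ is smooth along $F$. So $Z$ has a component $S$ with coefficient $1$ and $K_F\cdot S|_F=1$. In particular, $S$ dominates $\Gamma$.

Let $\nu\colon T\to Y$ be the morphism attached to $S$ in Lemma~\ref{lem: adj}. Put $H=\nu^*N$ and $C=\nu^*F$. Then $H$ is nef and
\[H\cdot C=N\cdot F\cdot S=1.\]
The components of $C$ are fibers of the Stein factorization of $T\to\Gamma$, so they all have the same degree with respect to $H$. This degree is an integer, because $N$ is Cartier along $F$. Hence $C$ is irreducible and $T\to\Gamma$ is a fibration.

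\medskip
\noindent\textbf{Step 2.} We estimate $H^2$.

We have $K_Y+Z\equiv2N-(d+2t)F$. Lemma~\ref{lem: adj}, with $D=Z$, therefore gives
\[2H\equiv(d+2t)C+K_T+\Delta,\qquad\Delta\geq0.\]
Add $H$ to both sides and intersect with $H$. By Lemma~\ref{lem: genus},
\begin{equation}\label{eq: key}
3H^2=d+2t+(K_T+H)\cdot H+\Delta\cdot H\geq d+2t-2.
\end{equation}

\medskip
\noindent\textbf{Step 3.} We estimate the volume.

Since $N$ is nef and $Z\geq S$,
\[N^3\geq(d+t)(N^2\cdot F)+N^2\cdot S=d+t+H^2.\]
Together with \eqref{eq: cube} and \eqref{eq: key}, this yields
\[K_Y^3=N^3-3t\geq\frac43(d-t)-\frac23.\]
If $K_Y$ is nef, then $\Vol(Y)=K_Y^3\geq\frac43d-\frac23$. If it is not, then Lemma~\ref{lem: volume} gives $\Vol(Y)>K_Y^3\geq\frac43d-2$.
\end{proof}

\begin{prop}\label{prop: pencil}
In Setting~\ref{set: canonical}, if $\dim\Sigma=1$, then $K_X^3>\frac43p_g-\frac{10}3$.
\end{prop}

\begin{proof}
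Let $W\to\Gamma\to\Sigma$ be the Stein factorization. Then $M$ is the pullback of a divisor on $\Gamma$ of degree $d\geq\deg\Sigma\geq p_g-1$. By (A), $W\to\Gamma$ has a model $f\colon Y\to\Gamma$ as in Setting~\ref{set: model}. After blowing up $W$, we may assume that $W\to Y$ is a morphism. Pushing forward $K_W\sim M+Z_W$ gives
\[K_Y\equiv dF+Z\]
with $Z$ effective and integral. Since $K_X^3=\Vol(Y)$ and $\frac43d-2\geq\frac43p_g-\frac{10}3$, it suffices to prove that $\Vol(Y)>\frac43d-2$.

If $K_F^2=1$, this is Theorem~\ref{thm: volume one}. Suppose that $K_F^2\geq2$. The divisor $N=K_Y+F\equiv(d+1)F+Z$ is nef by Lemma~\ref{lem: nef}, so $N^3\geq2(d+1)$. As $K_Y\equiv\frac d{d+1}N+\frac1{d+1}Z$, we conclude that
\[\Vol(Y)\geq\frac{2d^3}{(d+1)^2}=\frac43d-2+\frac{2d^2(d-1)+8d+6}{3(d+1)^2}>\frac43d-2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
For $p_g\leq2$ the right-hand side is negative. So we may work in Setting~\ref{set: canonical}.

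If $\dim\Sigma=1$, the inequality holds strictly by Proposition~\ref{prop: pencil}.

If $\dim\Sigma=3$, then $p_g\geq4$, and Proposition~\ref{prop: not pencil}(1) gives
\[K_X^3\geq2p_g-6=\frac43p_g-\frac{10}3+\frac23(p_g-4).\]
So the inequality holds, and it is strict for $p_g\geq5$.

If $\dim\Sigma=2$, then Proposition~\ref{prop: not pencil}(2) gives
\[K_X^3\geq\frac14\left\lceil\frac83(2p_g-5)\right\rceil\geq\frac43p_g-\frac{10}3.\]
Equality requires $3$ to divide $2p_g-5$, that is, $p_g\equiv1\bmod3$.
\end{proof}

\begin{rem}
The margin in Proposition~\ref{prop: pencil} can be as small as $\frac1{30}$: there is a $3$-fold with a canonical pencil, $p_g=10$ and volume $\frac{301}{30}$ (see \cite[\S4]{CHJ}). For pencils of surfaces with $K^2=1$ and $p_g=2$, \cite{CHJ} also proves bounds of asymptotic slope $\frac{27}{20}$. Those bounds and the moduli results of that paper go beyond Theorem~\ref{thm: main}, and we do not reprove them.
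\end{rem}

\end{document}
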